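\documentclass[10pt,a4paper,fleqn]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}

\begin{center}
{\bf\large A short proof of a weighted isoperimetric inequality on the hyperbolic plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a direct proof of the log-convex density theorem in the hyperbolic plane. It rests on Wirtinger's inequality and uses no existence theory, regularity theory or symmetrisation.
\end{abstract}

\section{Introduction}

Equip the open unit disc $U\subset\mathbb{R}^2$ with the hyperbolic metric $\zeta\,|dx|$, where $\zeta:=2/(1-|x|^2)$. Write $r=2\tanh^{-1}|x|$ for the hyperbolic distance from $x$ to the origin and $B_r$ for the centred disc of hyperbolic radius $r$. Fix a convex non-decreasing function $h:[0,+\infty)\rightarrow\mathbb{R}$; no smoothness is assumed. A set $E$ of locally finite perimeter in $U$ has weighted volume and weighted perimeter
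\[
V(E):=\int_E e^{h(r)}\zeta^2\,dx,\qquad P(E):=\int_U e^{h(r)}\zeta\,d|D\chi_E|.
\]
For $v>0$ consider the problem
\begin{equation}\label{problem}
\inf\Big\{P(E):E\text{ has locally finite perimeter in }U\text{ and }V(E)=v\Big\}.
\end{equation}

\begin{theorem}\label{main}
For each $v>0$ the centred disc of weighted volume $v$ attains the infimum in (\ref{problem}).
\end{theorem}

Denote by $h'$ the right derivative of $h$. It is non-negative and non-decreasing. Put $R:=\inf\{h'>0\}\in[0,+\infty]$. The minimisers are described by the next result.

\begin{theorem}\label{unique}
Assume $R<+\infty$ and put $v_0:=V(B_R)$. Suppose that $E$ attains the infimum in (\ref{problem}). Then, up to a null set,
\begin{itemize}
\item[(i)] $E$ is a disc contained in $B_R$ if $v\leq v_0$;
\item[(ii)] $E$ is a centred disc if $v>v_0$.
\end{itemize}
\end{theorem}

Both theorems are due to McGillivray \cite{McG} Theorems 1.1 and 1.2, where $h$ is written as a function of $|x|$. Their Euclidean model is the theorem of Chambers \cite{Cha}; see also \cite{McG2}. Silini \cite{Sil} adapts the method of Chambers to hyperbolic space of any dimension, for smooth strictly log-convex densities. All these proofs produce a minimiser, appeal to regularity theory, symmetrise, and then study the boundary curve. More recently, smooth critical points have been classified for certain classes of radial densities in \cite{BX}, \cite{JS}.

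We instead bound the perimeter of an arbitrary set from below, by testing its normal against a unit vector field. This is in the spirit of Schmidt's proof of the classical inequality \cite{Sch}. Radial comparisons of a related kind settle the case of large volumes in \cite{KZ}, \cite{How}. The angle integral of Section 3 appears in \cite{KZ}, and the two bounds we need for it are essentially those of \cite{McG} Sections 8 and 9. There they come from a reverse Hermite--Hadamard inequality and a comparison theory for Riccati equations. We keep from \cite{McG} the idea of pairing the levels $\pm s$ in the first bound, and prove both bounds from scratch in about a page. The second bound turns out to be Wirtinger's inequality. (For another use of that inequality on curves in a weighted plane, see \cite{Mil}.) As far as we know, this observation and the passage from the angle bounds directly to the isoperimetric inequality are new.

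The article is arranged as follows. Section 2 reduces the problem to one variable. Section 3 contains the angle bounds. In Section 4 they are integrated to give a sharp inequality for a suitable test function. The theorems are deduced in Section 5.

\section{Preliminaries}

{\em Centred discs.} For $r\geq 0$ put
\[
g(r):=e^{h(r)}\sinh r,\qquad G(r):=\int_0^r g\,dt,\qquad J:=g\circ G^{-1}.
\]
Then $V(B_r)=2\pi G(r)$ and $P(B_r)=2\pi g(r)$, so Theorem \ref{main} asserts that $P(E)\geq 2\pi J(V(E)/2\pi)$. The function $J$ is continuous on $[0,+\infty)$ and locally Lipschitz on $(0,+\infty)$, with $J'(G(r))=\coth r+h'(r)>1$ a.e.

{\em Two facts in one variable.} Wirtinger's inequality (\cite{HLP} Theorem 257) states that
\begin{equation}\label{wirtinger}
\int_0^T (w')^2\,d\theta\geq(\pi/T)^2\int_0^T w^2\,d\theta
\end{equation}
if $w$ is Lipschitz on $[0,T]$ and vanishes at both ends. The coarea formula (\cite{AFP} Theorem 2.93) states that $\int \varphi\,|u'|\,dr=\int\sum_{\{u=s\}}\varphi\,ds$ for $u$ Lipschitz on an interval and $\varphi\geq0$ Borel. In particular, almost every level set of $u$ avoids both $\{u'=0\}$ and any given null set.

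{\em Slices.} Let $E$ have finite weighted volume and perimeter. Let $\chi(r,\theta)$ be its characteristic function in geodesic polar coordinates, in which the metric is $dr^2+\sinh^2 r\,d\theta^2$. The weighted perimeter measure is then the total variation $|\nu|$ of the vector measure
\[
\nu:=(g\,D_r\chi,\;e^h D_\theta\chi)\quad\text{on }(0,+\infty)\times\mathbb{S}^1.
\]
Define
\[
\mu(A):=\frac{1}{2\pi}|\nu|(A\times\mathbb{S}^1),\qquad
\alpha(r):=\frac{1}{2\pi}\int_{\mathbb{S}^1}\chi(r,\theta)\,d\theta,\qquad
M:=\{0<\alpha<1\}.
\]
Thus $P(E)=2\pi\mu((0,+\infty))$ and $V(E)=2\pi\int_0^\infty\alpha g\,dr$. For Borel sets $A\subset\subset(0,+\infty)$,
\begin{equation}\label{slices}
2\pi D\alpha(A)=D_r\chi(A\times\mathbb{S}^1)\quad\text{and}\quad
|D_\theta\chi|(A\times\mathbb{S}^1)\geq 2|A\cap M|.
\end{equation}
The first relation comes from test functions that depend only on $r$. For the second, $|D_\theta\chi|(A\times\mathbb{S}^1)$ is the integral over $r\in A$ of the variation of $\chi(r,\cdot)$ (\cite{AFP} Theorem 3.103), and this variation is at least $2$ when $r\in M$. It follows that $\alpha$ is locally of bounded variation, so it has one-sided limits $\alpha(r\pm)$ at each $r>0$, and that
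\begin{equation}\label{basic}
g\,|D\alpha|\leq\mu,\qquad |M|<+\infty.
\end{equation}
A product of $\alpha(0+)$ with a vanishing factor is always read as $0$.

\begin{lemma}\label{slicing}
Let $0\leq a<b<+\infty$ and suppose that almost every point of $(a,b)$ lies in $M$. Let $\ell$ be Lipschitz on $[a,b]$ with $|\ell|\leq g$. Then
\[
\mu((a,b))+\ell(b)\alpha(b-)-\ell(a)\alpha(a+)\geq\int_a^b\ell'\alpha\,dr+\frac1\pi\int_a^b\frac{\sqrt{g^2-\ell^2}}{\sinh r}\,dr.
\]
The inequality is strict if $\ell=g$ on some non-empty open interval.
\end{lemma}

{\em Proof.} Put $u:=\ell/g$. By the Cauchy--Schwarz inequality,
\[
|\nu|\geq-u\,g\,D_r\chi+\sqrt{1-u^2}\,e^h|D_\theta\chi|
\]
as measures on $(a,b)\times\mathbb{S}^1$. Integrate, use (\ref{slices}), and integrate $-\int\ell\,dD\alpha$ by parts. If $u=1$ on an interval $I$, then equality on $I\times\mathbb{S}^1$ would force $D_\theta\chi=0$ there, contrary to (\ref{slices}).\qed

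\section{Two bounds for an angle integral}

The quantity $\Theta$ below is the polar angle swept out by an arc of constant generalised curvature $\lambda$, whose normal has radial component $u$. We do not use this interpretation.

\begin{lemma}\label{angle}
Let $0<a<b<+\infty$, $\lambda>0$, $c\in\mathbb{R}$ and $u:=(\lambda G+c)/g$. Suppose that $|u|<1$ on $(a,b)$, that $u(b)=1$, and that
\[
\Theta:=\int_a^b\frac{u}{\sqrt{1-u^2}}\,\frac{dr}{\sinh r}
\]
converges absolutely. Then
\begin{itemize}
\item[(i)] $\Theta\geq0$;
\item[(ii)] $\Theta\geq\pi$ if $u(a)=1$.
\end{itemize}
Both inequalities are strict if $b>R$.
\end{lemma}

{\em Proof.} The function $u$ is Lipschitz on $[a,b]$ and has the sign of the increasing function $\lambda G+c$. Put $\kappa:=\lambda-h'u$ and $y:=u'\sinh r$. Differentiating $gu=\lambda G+c$ gives $u'=\kappa-u\coth r$. Hence, a.e.,
\begin{equation}\label{ode}
y=\kappa\sinh r-u\cosh r,\qquad(u\sinh r)'=\kappa\sinh r,\qquad(u\cosh r)'=\kappa\cosh r-\frac{u}{\sinh r}.
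\end{equation}

{\em (i)} If $u(a)\geq0$ then $u>0$ on $(a,b)$ and $\Theta>0$. Suppose that $u(a)<0$. For $0<s<1$ let $z=z(s)$ be the first point at which $u=s$. Since $u'\geq\lambda$ a.e. on $\{u<0\}$, for $0<s<-u(a)$ there is exactly one point $x=x(s)$ at which $u=-s$, and $x<z$. For a.e. $s$ the relations (\ref{ode}) hold at these points and $y>0$ there. By the coarea formula,
\begin{equation}\label{levels}
\Theta\geq\int_0^1\frac{s}{\sqrt{1-s^2}}\,\frac{ds}{y(z(s))}-\int_0^{-u(a)}\frac{s}{\sqrt{1-s^2}}\,\frac{ds}{y(x(s))}.
\end{equation}
So it suffices to show that $y(z)\leq y(x)$.

On $[x,z]$ we have $u\leq s$ and $0\leq h'\leq h'(z)$, so $\kappa\geq\kappa(z)$. Integrating the second relation in (\ref{ode}),
\[
s(\sinh z+\sinh x)\geq\kappa(z)(\cosh z-\cosh x).
\]
As $\sinh^2z-\sinh^2x=\cosh^2z-\cosh^2x$, this is the same as
\[
s(\cosh z+\cosh x)\geq\kappa(z)(\sinh z-\sinh x).
\]
Therefore
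\[
y(z)=\kappa(z)\sinh z-s\cosh z\leq\kappa(z)\sinh x+s\cosh x\leq\kappa(x)\sinh x+s\cosh x=y(x).
\]
If $b>R$, then for $s$ near $1$ we have $z>R$ and so $\kappa(z)<\lambda$. For such $s$ either $x(s)$ is not defined, or $\kappa(x)\geq\lambda$ and $y(z)<y(x)$. Thus the right-hand side of (\ref{levels}) is positive.

{\em (ii)} Now $0<u<1$ on $(a,b)$. Put $w:=\sqrt{1-u^2}$ and introduce the variable $\theta\in[0,\Theta]$ by $d\theta=u\,dr/(w\sinh r)$. Then $dw/d\theta=-y$ is bounded. So $w$ is Lipschitz in $\theta$ and absolutely continuous in $r$, and it vanishes at both ends. By (\ref{wirtinger}) it suffices to show that
\[
Q:=\int_0^\Theta\Big\{w^2-\Big(\frac{dw}{d\theta}\Big)^2\Big\}\,d\theta=\int_a^b\Big\{\frac{uw}{\sinh r}+yw'\Big\}\,dr
\]
is non-negative, and is positive if $b>R$. By (\ref{ode}) the last integrand equals $\kappa\,(w\sinh r)'-(uw\cosh r)'$. As $\kappa=\lambda-h'u$ and $w(a)=w(b)=0$,
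\[
Q=-\int_a^b h'u\,(w\sinh r)'\,dr.
\]
Put $\Psi:=\int_u^1\sqrt{1-t^2}\,dt$ and $F:=(uw+\Psi)\sinh r$. Both functions are positive on $(a,b)$ and vanish at its ends. Since $\Psi'=-wu'$, we have $u\,(w\sinh r)'=F'-\Psi\cosh r$. An integration by parts gives
\[
Q=\int_{(a,b)}F\,dh'+\int_a^b h'\,\Psi\cosh r\,dr.
\]
The first term is non-negative because $h$ is convex. The second is non-negative because $h$ is non-decreasing, and it is positive if $b>R$.\qed

\section{A test function}

We now choose the function $\ell$ in Lemma \ref{slicing}. It is a convex minorant of $g$ with respect to the volume variable $G$.

\begin{proposition}\label{test}
Let $0\leq p\leq a<b<+\infty$ and $\eta\in\{\pm1\}$. Assume that $p=a$ if $\eta=1$, and that $a>0$ if $\eta=-1$. There is a Lipschitz function $\ell$ on $[p,b]$ such that
\begin{itemize}
\item[(i)] $\ell(a)=\eta g(a)$, $\ell(b)=g(b)$ and $|\ell|\leq g$ on $[a,b]$;
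\item[(ii)] $\ell'=\Lambda g$ a.e. for a non-decreasing function $\Lambda$;
\item[(iii)] for each $q\in[p,b]$,
\[
\ell(q)-\ell(p)+\frac1\pi\int_a^b\frac{\sqrt{g^2-\ell^2}}{\sinh r}\,dr\geq g(q)-g(p);
\]
\item[(iv)] the inequality in (iii) is strict if $\ell(r)<g(r)$ for some $r\in(a,b)$ with $r>R$.
\end{itemize}
\end{proposition}

{\em Proof.} Define $K$ on $[G(a),G(b)]$ to be $\eta g(a)$ at the left end-point and $J$ elsewhere. Let $L$ be the greatest convex minorant of $K$. The graph of $K$ lies above the line of slope $1$ through its left end, and above a sufficiently steep line through its right end. So $L=K$ at both ends, and $L$ is Lipschitz with slope at least $1$. As usual, $L$ is affine on each interval where $L<K$. If $\eta=-1$ there is such an interval next to $G(a)$, and we continue this affine piece down to $G(p)$.

Put $\ell:=L\circ G$ and $\delta:=g-\ell$. The function $\ell$ is increasing, and {\em (i)} and {\em (ii)} hold. Moreover $\ell\leq-g$ on $[p,a)$ and $\delta\geq0$ on $[p,b]$. On each interval where $\delta>0$, $\ell$ has the form $\lambda G+c$ with $\lambda>0$.

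{\em (iii)} For $s>0$ define
\[
u_s:=\frac{\ell+s}{g},\qquad W_s:=\{r\in(p,b):|u_s(r)|<1\},\qquad
\Theta(s):=\int_{W_s}\frac{u_s}{\sqrt{1-u_s^2}}\,\frac{dr}{\sinh r}.
\]
For fixed $r\in(p,b)$ the substitution $t=u_s(r)$ gives
\[
\int_{\{s>0\,:\,r\in W_s\}}\frac{u_s}{\sqrt{1-u_s^2}}\,ds
=g\int_{\max\{-1,\,\ell/g\}}^1\frac{t\,dt}{\sqrt{1-t^2}}=\sqrt{(g^2-\ell^2)^+},
\]
which vanishes if $r<a$. With $|u_s|$ in the numerator the integral is at most $2g$, and $g/\sinh r$ is bounded on $(p,b)$. By Fubini's theorem, $\Theta(s)$ converges absolutely for a.e. $s$ and
\begin{equation}\label{fubini}
\int_a^b\frac{\sqrt{g^2-\ell^2}}{\sinh r}\,dr=\int_0^\infty\Theta(s)\,ds.
\end{equation}

Fix such an $s$, with $s\neq-\ell(0)$ in case $p=0$. Let $(a',b')$ be a component of $W_s$; then $a'>0$. On this component $\delta>s$, so $\ell+s$ has the form $\lambda G+c$ with $\lambda>0$. Also $b'<b$ because $\delta(b)=0$, and $u_s(b')=1$ because $\ell+s+g$ is increasing. By Lemma \ref{angle} {\em (i)}, every component makes a non-negative contribution to $\Theta(s)$.

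Suppose in addition that $\delta(p)<s<\delta(q)$. Let $a'$ be the last point of $(p,q)$ at which $\delta=s$. Then $u_s(a')=1$ and $0<u_s<1$ on $(a',q]$, so $a'$ is the left end of a component of $W_s$. By Lemma \ref{angle} {\em (ii)} this component contributes at least $\pi$. In summary,
\begin{equation}\label{theta}
\Theta(s)\geq
\begin{cases}
\pi&\text{if }\delta(p)<s<\delta(q),\\
0&\text{otherwise,}
\end{cases}
\end{equation}
for a.e. $s>0$. So the integral in (\ref{fubini}) is at least $\pi(\delta(q)-\delta(p))$, which is {\em (iii)}.

{\em (iv)} For $0<s<\delta(r)$ the point $r$ lies in $W_s$, and its component has $b'>R$. By the last assertion of Lemma \ref{angle}, (\ref{theta}) is strict for almost all these $s$.\qed

\section{Proofs of the theorems}

{\em Proof of Theorem \ref{main}.} Let $V(E)=v$ and $P(E)<+\infty$, and adopt the notation of Section 2. Call $r>0$ {\em full} if $\max\{\alpha(r-),\alpha(r+)\}=1$ and {\em empty} if $\min\{\alpha(r-),\alpha(r+)\}=0$. The full radii form a closed subset of $(0,+\infty)$, and so do the empty radii.

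As $\int\alpha g\,dr<+\infty$, the function $\alpha$ takes arbitrarily small values near infinity. So (\ref{basic}) gives $g(r)\leq\mu([r,+\infty))\leq P(E)/2\pi$ for every full $r$, and the full radii are bounded. Let $a_0$ be the largest of them, or $0$ if there is none. By (\ref{basic}) again,
\begin{equation}\label{atoms}
\begin{aligned}
\mu(\{a_0\})&\geq g(a_0)\big(1-\alpha(a_0+)\big)&&\text{if }a_0>0,\\
\mu(\{r\})&\geq g(r)\big(\alpha(r-)+\alpha(r+)\big)&&\text{if $r$ is empty.}
\end{aligned}
\end{equation}
Let $\Omega$ be the open set of radii $r>a_0$ that are not empty. Almost every point of $\Omega$ lies in $M$, so the components of $\Omega$ are bounded. Also $\alpha=0$ a.e. on $(a_0,+\infty)\setminus\Omega$. For $r\geq a_0$ put
\[
m(r):=G(a_0)+\int_{a_0}^r\alpha g\,dt\leq G(r).
\]

Consider a component $(a,b)$ of $\Omega$. Let $\eta:=1$ if $a=a_0$ and $\eta:=-1$ otherwise. Define $p\leq a$ and $q\in(p,b)$ by $G(p)=m(a)$ and $G(q)=m(b)$; note that $p=a$ if $\eta=1$. Take $\ell$ and $\Lambda$ from Proposition \ref{test}. The function $\beta:=\alpha\chi_{(a,b)}-\chi_{(p,q)}$ is non-positive on $(p,q)$, non-negative on $(q,b)$, and satisfies $\int_p^b\beta g\,dr=0$. As $\Lambda$ is non-decreasing,
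\[
\int_a^b\ell'\alpha\,dr-\big(\ell(q)-\ell(p)\big)=\int_p^b\big(\Lambda-\Lambda(q)\big)\beta g\,dr\geq0.
\]
Combining this with Lemma \ref{slicing} and Proposition \ref{test} {\em (i)}, {\em (iii)} we obtain
\begin{equation}\label{piece}
\mu((a,b))+g(b)\alpha(b-)-\eta g(a)\alpha(a+)\geq g(q)-g(p)=J(m(b))-J(m(a)).
\end{equation}

Now add (\ref{piece}) over all components. Each end-point other than $a_0$ is empty. If $a_0>0$ is not an end-point then empty radii accumulate at it from the right, and $\alpha(a_0+)=0$. So by (\ref{atoms}) the left-hand sides add up to at most $P(E)/2\pi-g(a_0)$. The intervals $(m(a),m(b))$ are disjoint and their lengths add up to $m(\infty)-G(a_0)$, so they cover almost all of $(G(a_0),m(\infty))$. As $J$ is the integral of $J'$, the right-hand sides add up to $J(m(\infty))-g(a_0)$. Finally, $m(\infty)\geq v/2\pi$. Hence
\begin{equation}\label{final}
P(E)\geq2\pi J(m(\infty))\geq2\pi J(v/2\pi),
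\end{equation}
and the last quantity is the weighted perimeter of the centred disc of weighted volume $v$.\qed

{\em Proof of Theorem \ref{unique}.} For a minimiser $E$ both inequalities in (\ref{final}) are equalities. As $J$ is strictly increasing, the second equality shows that $\alpha=1$ a.e. on $(0,a_0)$. The first shows that (\ref{piece}) is an equality for each component $(a,b)$ of $\Omega$.

This forces $b\leq R$. For suppose that $b>R$. If $\ell=g$ on $(\max\{a,R\},b)$ then the inequality in Lemma \ref{slicing} is strict. If not, Proposition \ref{test} {\em (iv)} applies. In both cases (\ref{piece}) is strict.

If $\Omega=\emptyset$ then $E=B_{a_0}$ up to a null set, and both assertions hold. If $\Omega\neq\emptyset$ then $a_0<R$ and $\alpha=0$ a.e. on $(R,+\infty)$. So $E\subset B_R$ up to a null set and $v\leq v_0$. This proves {\em (ii)}. Moreover, $h$ is constant on $[0,R]$, so in this case $E$ has the same unweighted hyperbolic area and perimeter as a centred disc. By the equality case of the classical isoperimetric inequality in the hyperbolic plane (see \cite{BDS} for sets of finite perimeter), a set with the area and perimeter of a geodesic disc is itself a geodesic disc up to a null set. This proves {\em (i)}.\qed

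\end{document}
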